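# A Dichotomy for Disconnected Perfect Matching in $H$-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem Disconnected Perfect Matching asks whether a connected graph has a perfect matching that contains an edge cut. We classify its complexity on $H$-free graphs for every graph $H$. The problem is NP-complete unless $H$ is an induced subgraph of $sP_2+P_{10}$, $sP_2+2P_6$, $sP_2+S_{1,1,3}+P_6$ or $sP_2+S_{1,1,7}$ for some $s\ge 0$. In all these cases we give a polynomial-time algorithm. It is deterministic unless $H$ contains $S_{1,1,7}$, where it calls Exact Matching and is therefore randomised. In particular, on $P_r$-free graphs the problem is in P for $r\le 10$ and NP-complete for $r\ge 11$, which settles a question of Bouquet and Picouleau. We also answer a question of Lucke, Paulusma and Ries by exhibiting a graph $H$ that separates the problem from both Matching Cut and Perfect Matching Cut.

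## 1 Introduction

Split the vertices of a connected graph into two non-empty sets. If no two edges between these sets share a vertex, then these edges form a *matching cut*. Deciding whether such a cut exists is the problem Matching Cut, which Chvátal [3] proved NP-complete. Two variants involve perfect matchings. In Perfect Matching Cut, the cut must itself be a perfect matching. In Disconnected Perfect Matching (DPM), it only has to be contained in one.

A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. Lucke, Paulusma and Ries [17] compared the three problems on $H$-free graphs, with the aim of determining their complexity for every $H$. We carry this out for DPM. Notation is explained in Section 2.

### 1.1 Known Results

Bouquet and Picouleau [2] introduced DPM. They solved it in polynomial time for claw-free graphs and for $P_5$-free graphs, proved it NP-complete for $K_{1,4}$-free graphs, and asked for its complexity on $P_r$-free graphs with $r\ge 6$. Hardness for some fixed $r$ was first shown in [17], building on a construction of Feghali [5]. Le and Le [12] lowered the constant to $r=14$. Feghali, Lucke, Paulusma and Ries [6] dealt with all $H$ that have a cycle, or two vertices of degree at least $3$ in one component. The strongest algorithms are those of [18]. Together these results give the following picture.

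**Theorem 1** ([2, 6, 12, 18]). *DPM on $H$-free graphs is*

- *polynomial-time solvable if $H\subseteq_i sP_2+K_{1,3}$ or $H\subseteq_i sP_2+P_6$ for some $s\ge0$, and*
- *NP-complete if $H$ has an induced $K_{1,4}$, $P_{14}$, $2P_7$, $3P_6$, $C_r$ with $r\ge 3$, or $H_j^*$ with $j\ge1$.*

Among the known polynomial cases for Matching Cut are $sP_3+P_8$ and $sP_3+S_{1,1,3}$ [15, 16]. For Perfect Matching Cut they include $sP_4+P_6$ and $sP_4+S_{1,2,2}$ [13, 17]. The arXiv version of [17] asks whether there is any $H$ for which the three problems differ in complexity.

### 1.2 New Results

We resolve all cases left open by Theorem 1.

**Theorem 2.** *For a graph $H$, DPM on $H$-free graphs is*

- *polynomial-time solvable if $H$ is an induced subgraph of $sP_2+P_{10}$, $sP_2+2P_6$, $sP_2+S_{1,1,3}+P_6$ or $sP_2+S_{1,1,6}$ for some $s\ge0$;*
- *polynomial-time solvable with an oracle for Exact Matching, and in RP, if $H\subseteq_i sP_2+S_{1,1,7}$ for some $s\ge 0$; and*
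- *NP-complete otherwise.*

We do not know whether the oracle in the second item can be avoided. The following two consequences do not depend on it. First, the threshold for $P_r$-free graphs lies between $r=10$ and $r=11$. Second, DPM is NP-complete for $3P_3$-free graphs, whereas Matching Cut and Perfect Matching Cut are polynomial-time solvable for them.

Section 3 contains three short reductions. The algorithms are in Section 4. As in [11, 17, 18], we guess the sides of a few vertices, propagate, and finish with a matching computation. The new ingredient is a description of the graphs on which no bounded guess suffices. A Ramsey argument shows that they contain one of two configurations, a *prism* or a *book*. Each configuration constrains the whole graph enough to allow a decomposition into smaller matching problems. Open questions follow in Section 5.

## 2 Preliminaries

We write $H\subseteq_i G$ if $H$ is an induced subgraph of $G$. Disjoint union is denoted by $+$, and $sG$ consists of $s$ disjoint copies of $G$. For a vertex set $S$, the set $N(S)$ consists of the vertices outside $S$ with a neighbour in $S$, and $N[S]=S\cup N(S)$. A vertex *touches* $S$ if it lies in $N[S]$. Two disjoint sets are *anticomplete* if no edge joins them.

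A *$k$-path* has $k$ vertices. A path goes *through* a set if its inner vertices lie in that set. The path and the cycle on $r$ vertices are $P_r$ and $C_r$. The tree $S_{h,i,j}$ has a *centre* of degree $3$ and three leaves, at distances $h$, $i$ and $j$ from it. A *claw* is an induced $S_{1,1,1}=K_{1,3}$. In $S_{1,1,k}$, the *leg* is the third branch, which has $k$ vertices, and the *tip* is its last vertex. We put $S_{1,1,0}=P_3$, with the middle vertex as tip. The tree $H_j^*$ arises from $2P_3$ by joining the two middle vertices by a path with $j$ edges.

A red-blue vertex colouring is *perfect-extendable* if it uses both colours and its bichromatic edges lie in a perfect matching. In such a colouring, every vertex has at most one neighbour of the other colour. In particular, triangles are monochromatic.

**Observation 3.** *A connected graph $G$ is a yes-instance of DPM if and only if it has a perfect-extendable colouring. In that case it has one in which both colour classes are connected.*

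*Proof.* The first statement restates the definition. For the second, let $Q$ be a component of the red class, and let $Q'$ be a component of $G-Q$. Then $G-Q'$ is connected, and all edges leaving $Q'$ are bichromatic. Take $Q'$ and its complement as the new classes. ∎

We use Edmonds' matching algorithm [4] and the next two results. Exact Matching asks whether a graph with some marked edges has a perfect matching with exactly $k$ marked edges.

**Theorem 4** ([10, 20]). *Every connected claw-free graph of even order has a perfect matching.*

**Theorem 5** ([19]). *Exact Matching is in RP.*

The argument in the next lemma is known; see [9, 14].

**Lemma 6.** *Let $A$ be a claw, and let $r_1\dots r_k$ be an induced path outside $A$ in which $r_1$, and no other vertex, has a neighbour in $A$. Then their union contains an induced $S_{1,1,k'}$ with tip $r_k$ and $k'\ge k-1$. If $r_1$ is adjacent to at most one leaf of $A$, then $k'\ge k$.*

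*Proof.* If $r_1$ is adjacent to two leaves, use $r_1$ as the centre. Otherwise keep the centre of $A$ and two leaves not adjacent to $r_1$. Start the leg at $r_1$ if $r_1$ is adjacent to the centre, and at the third leaf if not. ∎

## 3 NP-Completeness Results

Membership in NP is clear. All three reductions rest on one device: an independent set that is complete to a clique and must be matched into it.

**Theorem 7.** *DPM is NP-complete for $S_{1,2,2}$-free graphs.*

*Proof.* We reduce from DPM. Replace each vertex $v$ of degree $d$ by a clique $Q_v$ of size $d$ and an independent set $I_v$ of size $d-1$ complete to $Q_v$. Represent the original edges by pairwise disjoint edges between the corresponding cliques.

Each set $Q_v\cup I_v$ is monochromatic in a perfect-extendable colouring. A perfect matching uses exactly one original edge at $Q_v$, and any choice of this edge can be completed inside $Q_v\cup I_v$. So the two instances are equivalent.

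Every claw has its centre in some $Q_v$ and at least two leaves in $I_v$. All neighbours of these two leaves lie in $Q_v$. Hence there is no induced $S_{1,2,2}$. ∎

For the other two results we reduce from Independent Set on cubic graphs [7]. Let $\Gamma$ be a cubic graph on $n$ vertices, and let $1\le k\le n$ be the required size. As in [5, 12, 17], a few large cliques keep the induced paths short. The first result should be compared with the hardness of Minimum Matching Cut for $3P_3$-free graphs [15].

**Theorem 8.** *DPM is NP-complete for $(3P_3,\ P_7+P_3,\ P_{11},\ S_{1,1,4}+P_3,\ S_{1,1,8})$-free graphs.*

*Proof.* Build a graph $G$ from the following parts:

- a clique $R$ with a vertex $r_e$ for each $e\in E(\Gamma)$, and one more vertex if this is needed to make $|R|-3k$ even;
- a clique $B=\{b_v: v\in V(\Gamma)\}$, and an independent set $I$ of size $k$ complete to $B$;
- for each $v\in V(\Gamma)$, a clique $C_v$ of size $5$. Four disjoint edges join $C_v$ to $b_v$ and to the three vertices $r_e$ with $v\in e$.

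Given an independent set of size $k$, colour its cliques $C_v$ and $B\cup I$ blue, and the rest red. The bichromatic edges form a matching. It misses two vertices of each blue $C_v$, four of each red $C_v$, an even number in $R$, and $k$ vertices in each of $B$ and $I$. So it extends to a perfect matching.

Conversely, take a perfect-extendable colouring. The sets $R$, $B\cup I$ and $C_v$ are monochromatic. If $R$ and $B$ had the same colour, some $C_v$ would have the other colour, and its fifth vertex could not be matched. So let $R$ be red and $B$ blue. Each $r_e$ has at most one blue neighbour, so the blue cliques $C_v$ correspond to an independent set. If $b_v$ is matched into $I$, then $C_v$ is blue. Hence this set has size at least $k$.

Every component of $G-(R\cup B)$ is complete. So every induced $P_3$ meets $R$ or $B$, and $G$ is $3P_3$-free. An induced path has at most two vertices in each of $R$ and $B$, and these are consecutive. Each of its remaining segments has at most two vertices. Thus it has at most $10$ vertices, and at most $6$ if it avoids $R$ or $B$.

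The centre of a claw lies in $R\cup B$. The same count shows that the leg of an induced $S_{1,1,t}$ has at most $1+2+2+2=7$ vertices, and at most $3$ if the $S_{1,1,t}$ avoids $R$ or $B$. Finally, a set anticomplete to an induced $P_3$ avoids $R$ or $B$. ∎

**Theorem 9.** *DPM is NP-complete for $2K_{1,3}$-free graphs.*

*Proof.* Take a clique $R$ of size $6n-2k$ containing distinct vertices $r_e$ and $r_v$ for all edges $e$ and vertices $v$ of $\Gamma$. Take an independent set $I$ of size $6n$ complete to $R$, and a clique $B$ of size $6n$. For each $v$, add a clique $C_v$ of size $10$. Four disjoint edges join $C_v$ to $r_v$ and to the three vertices $r_e$ with $v\in e$. Each of the other six vertices of $C_v$ gets one neighbour in $I$ and one in $B$, so that each vertex of $I\cup B$ is used once.

In a perfect-extendable colouring, the sets $R\cup I$, $B$ and $C_v$ are monochromatic. If $I$ and $B$ had the same colour, every $C_v$ would have it too. So let $R\cup I$ be red and $B$ blue. The blue cliques $C_v$ correspond to an independent set, say of size $s$. The bichromatic edges miss $6(n-s)$ vertices of $I$. These can only be matched to the $6n-2k-4s$ missed vertices of $R$, which gives $s\ge k$.

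Conversely, an independent set of size $k$ gives a colouring of this form in which the two numbers are equal. The other missed vertices are $6k$ in $B$ and four in each red $C_v$. So the colouring is perfect-extendable.

A claw either has its centre in $R$, or has a leaf in $I$ and a leaf in $B$. Hence no two claws are anticomplete. ∎

## 4 Polynomial Results

**Theorem 10.** *DPM is polynomial-time solvable for $P_{10}$-free, $2P_6$-free, $(S_{1,1,3}+P_6)$-free and $S_{1,1,6}$-free graphs. For $S_{1,1,7}$-free graphs it is polynomial-time solvable with an Exact Matching oracle, and it is in RP.*

Until Section 4.6, $H$ is one of $P_{10}$, $2P_6$, $S_{1,1,3}+P_6$ and $S_{1,1,7}$, and $G$ is a connected $H$-free graph. By Theorem 1 we may assume that $G$ has a claw.

Our algorithms accept only if a perfect-extendable colouring exists. For their analysis we therefore assume that $G$ is a yes-instance. We fix a perfect-extendable colouring with connected classes, called the *true* colouring, and a perfect matching $M^*$ containing its bichromatic edges. In structural arguments, "red" and "blue" refer to this colouring, and every statement also holds with the colours exchanged. "Bounded" means bounded independently of $G$.

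Each of the four graphs $H$ is an induced subgraph of $S_{1,1,11}$. Lemma 6 therefore gives the following.

> **(A)** In a connected induced subgraph of $G$ that contains a claw $A$, every vertex is at distance at most $11$ from $A$.

It follows that each colour class $R$ has bounded diameter. Indeed, let $A'$ consist of a claw and a shortest path from it to $R$, and apply (A) to $R\cup A'$. Each vertex of $A'\setminus R$ has at most one neighbour in $R$. So boundedly many balls of radius $11$ cover the connected graph $G[R]$.

### 4.1 Guessing and Propagation

For a bounded set $S$, there are polynomially many ways to colour $N[S]$ such that each vertex of $S$ has at most one neighbour of the other colour. To *guess* $S$ is to try all choices of $S$ and all these colourings. We analyse the branch that agrees with the true colouring. Every guess will contain vertices of both colours, and when a guess is enlarged, all earlier colours are kept.

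A vertex is *decided* if it has received a colour, and *open* otherwise. A decided vertex is *saturated* if it has a decided neighbour of the other colour. A *contact* of an open vertex, or of a set of open vertices, is a decided neighbour. An open vertex is *double* if it has contacts of both colours. A *cell* is a component of the subgraph induced by the open vertices. After each guess we apply the following rules exhaustively, in a fixed order (compare [11, 15]).

- **R1.** If an open vertex has two contacts of one colour, has a saturated contact, or lies in a triangle with a contact, then give it the colour of these contacts.
- **R2.** If $cww'$ is a path of open vertices, $c$ is double, and $c$ and $w'$ have a common contact $y$, then give $w'$ the colour of $y$.
- **R3.** If all contacts of a cell have the same colour, then give the cell this colour.

These rules assign true colours. This is clear for R1, and for R3 it follows from the connectivity of the classes. For R2, note that $w$ has the colour of $c$, because $c$ is double. If $w'$ and $y$ had different colours, then $c$ and $w$ would have the colour of $y$. So $w'$ would have two neighbours of the other colour.

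After propagation, the following facts hold, and we use them freely. Contacts are unsaturated. An open vertex has at most one contact of each colour. No triangle has both open and decided vertices. Every decided vertex is joined to $N[S]$ by a monochromatic path of decided vertices.

A cell is *trivial* if only one of its vertices has contacts. That vertex is then double, and the cell is monochromatic because the colour classes are connected. A *seed* is a connected set of open vertices that has contacts of both colours and in which at least two vertices have contacts.

**Lemma 11.** *Let the guess include a connected set $S_0$ that contains a claw, and let $F$ be a cell.*

1. *If a contact $t$ of $F$ is joined to $S_0$ by a path with no other vertex in $N[F]$, then every vertex of $F$ is at distance at most $11$ from $t$ in $G[F\cup\{t\}]$.*
2. *If $F$ is non-trivial, then it contains a seed of bounded size.*

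*Proof.* For the first part, apply (A) to the union of $S_0$, the path and $F$.

For the second, obtain such a contact $t$ from a shortest path between $S_0$ and $F$. Let $q\in F$ have a contact of the other colour, and take a shortest path in $F$ from $q$ to $N(t)$. This is a bounded seed unless it consists of $q$ alone. In that case take a shortest path in $F$ from $q$ to another vertex with a contact. Its inner vertices are not adjacent to $t$, so (A) bounds its length. ∎

### 4.2 Prisms and Books

A *witness sequence* in an induced subgraph $J$ of $G$ consists of guesses $S_i$ and sets $L_i\subseteq V(J)$ of size at most $\ell$, such that $S_{i+1}=S_i\cup L_i$. With respect to $S_i$, the set $L_i$ must contain a seed and all contacts of its open vertices. The status of a vertex of $L_i$ (open, decided, saturated) always refers to $S_i$.

**Lemma 12.** *If a witness sequence is long enough in terms of $\ell$, then there are $n\ge 10^4$ of the sets $L_i$ and a* core *$C\subseteq V(J)$ containing their intersection, with the following properties.*

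1. *The* petals *$L_i\setminus C$ are disjoint copies of one graph. Write $a^i$ for the copy of $a$ in the $i$-th petal. The colour and status of $a^i$, and its neighbours in $C$, do not depend on $i$. For $i<j$, the adjacency of $a^i$ and $b^j$ does not depend on $i$ and $j$.*
2. *Call a core vertex adjacent to all $a^i$ a* hub *of $a$. If $a$ has at most one hub, then every other vertex of $J$ is adjacent to at most $n/(2000\ell)$ copies of $a$.*

*Any bounded amount of further information about $a^i$ can be made independent of $i$ as well.*

*Proof.* Order each $L_i$. By Ramsey's theorem, pass to a large subfamily in which the listed data, and all equalities between vertices, depend only on positions. Let $C$ be the common intersection. This gives property 1.

Suppose a vertex $t$ violates property 2 for $a$. Keep only the petals that avoid $t$ and in which $t$ is adjacent to $a^i$. Among these, keep a largest family on which $t$ has the same neighbours, and add $t$ to $C$. The fraction of petals kept is bounded below in terms of $\ell$, and $a$ gains a hub. So this step occurs at most $2\ell$ times. ∎

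We call the result a *sunflower*. A petal vertex is *exposed* if it has a hub, and *private* otherwise. Three facts will be used repeatedly.

- A private vertex has no neighbour in the core or in another petal. For the latter, a vertex of the first or last petal would otherwise be adjacent to $n-1$ of its copies.
- A hub of $a$ has the colour of $a$, and edges between different petals are monochromatic. Otherwise some vertex would have two neighbours of the other colour.
- Open vertices are private. Indeed, suppose that $t$ has open neighbours in $L_i$ and $L_j$ with $i<j$. Then $t$ is decided under $S_j$, so $t\in L_j$, and $t$ has no open neighbour later on.

Let $F_0$ be the component of the open vertices of a petal that contains the seed. All its other neighbours in the petal are contacts. Let $\Lambda$ be the component of the private vertices that contains $F_0$. A *gate* is an exposed vertex with a neighbour in $\Lambda$. An *arm* is an induced path that starts at a gate and otherwise lies in $\Lambda$.

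The copies of an exposed vertex $e$ form a clique or an independent set. To *join* $e^i$ and $e^j$ means to use the edge $e^ie^j$ in the first case, and a path $e^ihe^j$ through a hub $h$ in the second.

Both configurations below consist of $n$ disjoint sets $\{e^i,f^i\}\cup\Lambda^i$. Here $e^i$ is red, $f^i$ is blue, and each of them has a $3$-vertex arm into $\Lambda^i$.

- In a **prism**, the $e^i$ form a clique, the $f^i$ form a clique, and there are no other edges between different sets. Every vertex of $G$ touches at most $n/1000$ of the sets $\Lambda^i$. If $H=S_{1,1,7}$, we also require for all $i\ne j$ an induced $7$-path starting at $e^i$ inside $\{e^i,f^i,f^j\}\cup\Lambda^i\cup\Lambda^j$, and the same with $e$ and $f$ exchanged.
- In a **book**, the sets are pairwise anticomplete and are called *pages*. There is a further edge $uv$, the *spine*, with $u$ red and $v$ blue. In the $i$-th page, $u$ is adjacent exactly to $e^i$, and $v$ exactly to $f^i$. Every other vertex of $G$ touches at most $n/1000$ pages. Moreover, $u$ or $v$ is *long*, meaning that its neighbour in each page starts an induced $4$-path in that page.

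A page is *generic* if none of the vertices under consideration, other than $u$ and $v$, touches it. We never consider more than $100$ such vertices at once, so most pages are generic. We use the word in the same way for prisms.

**Lemma 13.** *Suppose a sunflower in $G$ has gates of both colours. Then it has a red gate $e$ and a blue gate $f$ for which one of the following holds.*

- *The sets $\{e^i,f^i\}\cup\Lambda^i$ form a book, and the ends of its spine are the only hubs of $e$ and $f$.*
- *These sets form a prism, and $H$ is $S_{1,1,3}+P_6$ or $S_{1,1,7}$.*

*Proof.* In this proof, "contact" means contact of $F_0$. Let $a(e)$ be the largest number of vertices in an arm at $e$. A shortest path from $e$ to $F_0$ through $\Lambda$, followed by an edge of $F_0$, is an arm. So $a(e)\ge3$, and $a(e)\ge 4$ if $e$ is not a contact.

A *bridge* is an induced $e$–$f$ path through $\Lambda$. Let $d$ be the largest number of vertices in a bridge. Then $d\ge2$. If $e$ or $f$ is a contact, then it is unsaturated, and so $d\ge3$. Choose $e$ to be a contact if possible, and likewise $f$. Subject to this, maximise $d$.

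**Claim 13.1.** *We have $a(e)+d+a(f)\ge10$. If $e$ and $f$ are contacts and $d=3$, then $\Lambda$ has an induced path $cww'$ in which $c$ is adjacent to both gates, $w$ to neither, and $w'$ to at most one.*

*Proof.* The inequality follows from the bounds above, except in the case of the second statement, which implies it. In that case $e$ and $f$ have a common neighbour $c\in F_0$. If $F_0$ has an induced path $cww'$, then R1 and R2 show that this path works. Otherwise $c$ dominates $F_0$, and some $w\in F_0\setminus\{c\}$ has a contact $w'$. By R1, $w'\notin\{e,f\}$. Say $w'$ is red. Then $w'wcf$ is induced, so $w'$ is private by the maximality of $d$. ◁

Suppose that the copies of $e$ are independent, the copies of $f$ are independent, and every hub of $e$ is adjacent to every hub of $f$. Then each of $e$ and $f$ has just one hub. By Claim 13.1, one of $a(e)$, $d$, $a(f)$ is at least $4$. With Lemma 12 we obtain a book.

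In all other cases we can choose the joins for $e$ and for $f$ so that no two hubs used are adjacent. An arm at $e^1$, a bridge in petal $2$ and an arm at $f^3$, when joined, contain an induced $P_{10}$. Two joined arms at $e$ and two at $f$ contain an induced $2P_6$. If the copies of $e$ are independent, then a hub and three arms at $e$, with two joined arms at $f$, contain an induced $S_{1,1,3}+P_6$. The same holds for $f$. This proves the lemma unless $H=S_{1,1,7}$, which we now assume.

A bridge joined to an arm at $f$ gives an induced path from $e$ with at least $d+a(f)\ge 6$ vertices. It suffices to show that $d+a(f)\ge7$ and, symmetrically, $d+a(e)\ge7$. This provides the required $7$-paths. It also rules out independent copies, since a hub would then be the centre of an induced $S_{1,1,7}$. So suppose that $d+a(f)=6$.

*Case 1: $d=2$ and $a(f)=4$.* Then neither gate is a contact, so by their choice all contacts are private. Suppose $F_0$ has a double vertex. With its contacts and a neighbour in $F_0$, it forms a claw in $\Lambda$, and $e$ is adjacent to at most one leaf. Follow a shortest path through $\Lambda^1$ from this claw to $e^1$, join $e^1$ to $e^2$, and continue with the $6$-path from $e^2$. Lemma 6 yields an induced $S_{1,1,7}$.

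So $F_0$ has no double vertex. As $a(f)=4$, the gate $f$ is adjacent to a contact $y$, which is blue. Now $f$, followed by a shortest path through $F_0$ from $y$ to a red contact, is an arm with at least five vertices, a contradiction.

*Case 2: $d=3$ and $a(f)=3$.* Then $f$ is a contact and $a(e)\ge4$. We show that $f$ has two non-adjacent neighbours in $\Lambda$. If $e$ is a contact, take $c$ and $w'$ from Claim 13.1; the edge $fw'$ exists because $a(f)=3$. Otherwise take a neighbour of $f$ in $F_0$ and the middle vertex of a bridge. These are distinct, and they are non-adjacent by R1.

Use $f^1$ as centre and these two neighbours as leaves. Joining $f^1$ to the path from $f^2$ with $d+a(e)\ge7$ vertices gives an induced $S_{1,1,7}$, a contradiction. ∎

**Corollary 14.** *One of the following holds: some bounded guess leaves only trivial cells; $G$ has a book; or $H\in\{S_{1,1,3}+P_6,S_{1,1,7}\}$ and $G$ has a prism of bounded size.*

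*Proof.* Start with a bounded connected guess $S_1$ that contains a claw and both colours. While there is a non-trivial cell, form $L_i$ from $S_1$, a bounded seed, and shortest monochromatic paths to $S_1$ from a red and from a blue contact of the seed. Add the contacts of all open vertices chosen. Either the process stops after boundedly many steps, or Lemma 12 applies. In the second case, the first non-private vertices on the two paths are gates of different colours, and we apply Lemma 13. ∎

### 4.3 Splitting into Smaller Tasks

A *task* consists of a set $Z\subseteq V(G)$, a partial colouring of $Z$, and labels on some decided vertices, taken from a set of bounded size. Consider an extension of the colouring to $Z$, together with a matching of $G[Z]$ that contains all bichromatic edges of $G[Z]$ and covers all unlabelled vertices. Its *profile* records, for each label, how many vertices with that label are left uncovered.

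A profile is *true* if it arises from the true colouring and a subset of $M^*$. To *solve* a task is to compute a set of its profiles that contains all true ones whenever the partial colouring is true. It suffices to solve the unlabelled task $V(G)$ with both colours present.

A *split* of a task first extends the partial colouring. The decided bichromatic edges of $G[Z]$ must form a matching whose ends have no open neighbours in $Z$. Let $Z'$ be $Z$ without these ends. The split then partitions $Z'$ into a set $Z_0$ and *parts* $Z_1,\dots,Z_m$. Each part $Z_i$ has a set $T_i\subseteq Z_0$ of at most two decided *terminals*. Call $x\in Z_i$ *outer* if it is labelled or has a neighbour in $Z'\setminus(Z_i\cup T_i)$. We require the following.

- **(a)** Every open vertex of $Z_0$ lies in a trivial cell which, together with its contacts, is contained in $Z_0$.
- **(b)** Outer vertices are decided. There is a bounded family $\mathcal T$ of vertex sets such that, for each outer $x\in Z_i$, the set $N(x)$ agrees on $Z'\setminus(Z_i\cup T_i)$ with some member of $\mathcal T$.
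- **(c)** A part with outer vertices has at most one terminal, and does not share it with another part.

The *subtasks* are the sets $Z_i\cup T_i$. In a subtask, each terminal has a label of its own. The label of an outer vertex records its old label, its member of $\mathcal T$, and the members of $\mathcal T$ that contain it. The split is *mixed* if some part has both a terminal and an outer vertex.

**Lemma 15.** *From a split and solutions of its subtasks, one can compute in polynomial time a set of profiles of the task. This set contains all true profiles if the colouring of the split is true. An Exact Matching oracle is needed only if the split is mixed.*

*Proof.* We test each candidate vector $(n_\alpha)$. For each old label $\alpha$, add to $Z_0$ exactly $n_\alpha$ colourless vertices adjacent to all vertices of $Z'$ with that label. We now seek a perfect matching. All edges between decided vertices of $Z'$ are monochromatic, so the colouring imposes no condition on them.

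*Trivial cells.* In each cell of $Z_0$, delete the edges between the double vertex and the rest of the cell. A perfect matching then pairs the double vertex with a contact, and we give the cell the colour of the other contact. The true solution has this form.

*Parts without outer vertices.* A profile of such a part only states which terminals are covered, and their number has the parity of $|Z_i|$. Reject if no profile was computed. If $|Z_i|$ is odd, replace the part by one vertex adjacent to the terminals that can be covered. If $|Z_i|$ is even, delete the part. If, in this case, both terminals $t,t'$ can be covered, add new vertices $g,g'$ and edges $tg,t'g'$. Add $gg'$ as well if covering neither terminal is also possible.

*Outer vertices.* An outer vertex left uncovered in its subtask must be matched into another part or into $Z_0\setminus T_i$. By (b), the available edges are determined by the new labels. Guess the number $N_{\alpha\beta}$ of matching edges between different parts for each adjacent pair of labels. Guess also the number $N_\alpha$ of matching edges from label $\alpha$ to $Z_0$.

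For each computed profile, distribute its uncovered outer vertices among these kinds of edges in all possible ways. Each part now has a polynomial list of vectors of bounded dimension. We must select one vector per part so that the sum agrees with the guessed numbers.

The $2N_{\alpha\beta}$ vertices of one kind can be paired, with partners in different parts, exactly when no part supplies more than $N_{\alpha\beta}$ of them. Discard all vectors that violate this.

For the edges to $Z_0$, add $N_\alpha$ placeholder vertices with the neighbourhood in $Z_0$ prescribed by $\alpha$. A placeholder matched to the terminal of $Z_i$ must later be identified with a vertex outside $Z_i$. By (c) and Hall's theorem, such an identification exists unless $Z_i$ supplies all $N_\alpha$ vertices. If $N_\alpha>0$, we therefore guess which part, if any, supplies them all. We restrict the lists accordingly, and omit the edges between these placeholders and the terminal of that part.

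*The final test.* If the split is not mixed, the selection of vectors is independent of the matching problem on $Z_0$. We solve the former by dynamic programming over partial sums, and the latter by Edmonds' algorithm.

If the split is mixed, add a vertex $g_i$ for each part with outer vertices, and a pool of further vertices whose size we guess. For each vector of the part that covers its terminal, add an edge from $g_i$ to the terminal. For each other vector, add edges from $g_i$ to all pool vertices. Weight these edges by the vector. We need a perfect matching of prescribed total weight. Encode the vectors as polynomially bounded integers, and replace each weighted edge by a path of odd length with that many of its odd-numbered edges marked. The result is an instance of Exact Matching. ∎

To solve a task, we will try polynomially many candidate splits, discard those that violate the definition, solve the subtasks recursively, and return the union of the results. This takes polynomial time if the recursion is cut off at bounded depth. We bound the depth needed by the path argument of Gyárfás [8].

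Fix a claw $A$, and let $\Phi$ be a connected set anticomplete to $A$. A *lead* for $\Phi$ is an induced path outside $A\cup\Phi$ in which exactly the first vertex has a neighbour in $A$, and exactly the last has a neighbour in $\Phi$. The inner vertices of a shortest $A$–$\Phi$ path form a lead.

**Lemma 16.** *A lead has at most $11$ vertices. If $\Phi'\subseteq\Phi$ is connected and anticomplete to the last vertex $p$ of a lead for $\Phi$, then $\Phi'$ has a longer lead.*

*Proof.* The bound follows from (A). Extend the lead by the inner vertices of a shortest path from $p$ to $\Phi'$ in $G[\Phi\cup\{p\}]$. ∎

### 4.4 Graphs with a Prism

In this subsection $H\in\{S_{1,1,3}+P_6,S_{1,1,7}\}$, and $G$ has a prism. Let $X$ be the set of vertices adjacent to more than $n/250$ of the $e^i$. Define $Y$ in the same way from the $f^i$. Then $X$ is red and $Y$ is blue.

**Lemma 17.**

1. *Every vertex of $X$ is adjacent to all but at most $n/250$ of the $e^i$.*
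2. *Every claw has at least two leaves in $X\cup Y$.*
3. *If $H=S_{1,1,3}+P_6$, then $G-Y$ is $S_{1,1,3}$-free.*

*Proof.* We first exclude a configuration. Let $T$ be an induced $S_{1,1,k}$ with $k\ge0$. Suppose that its tip is its only neighbour of some $e^j\notin T$, and that no vertex of $T$ touches $\Lambda^i\cup\{f^i\}$ for $i=j$ and two further indices $i$. If $H=S_{1,1,7}$, appending a $7$-path from $e^j$ yields $H$. Otherwise, append an arm at $e^j$, and add the $P_6$ formed by two arms at the further vertices $f^i$. This again yields $H$.

If part 1 fails for $t$, choose $i$ such that $t$ is adjacent to $e^i$ and does not touch $\Lambda^i$. Let $T$ consist of $t$, $e^i$ and a neighbour of $e^i$ in $\Lambda^i$. Since $t$ is adjacent to at most one $f^j$, we can choose $j$ among its non-neighbours to obtain the excluded configuration.

If part 2 fails, we find an induced $S_{1,1,k}$ whose tip is its only vertex in $X\cup Y$. If the claw meets $X\cup Y$, we find it inside the claw. Otherwise we apply Lemma 6 to a shortest path from the claw to $X\cup Y$. Say the tip lies in $X$. Since $k\le10$, part 1 shows that generic indices give the excluded configuration.

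For part 3, an induced $S_{1,1,3}$ in $G-Y$ is anticomplete to the $P_6$ formed by arms at two generic vertices $f^i$. ∎

Let $S$ be a connected guess that contains the prism and a claw. Then $X\cup Y\subseteq N[S]$. A *piece* is a component $\Pi$ of $G-N[S]$, and its *attachments* are the vertices of $N(\Pi)$. A piece is *heavy* if it contains a non-trivial cell.

The neighbours of an attachment outside $N[S]$ form a clique. Otherwise two of them and a neighbour in $S$ would be the leaves of a claw violating Lemma 17. In particular, **the sets $N[\Pi]$ are pairwise disjoint**.

The *majority set* of three vertices consists of all vertices adjacent to at least two of them. Given a family $\mathcal T$, an unsaturated attachment $x$ of $\Pi$ is *regular* if $N(x)$ agrees with some member of $\mathcal T$ on the unsaturated vertices outside $N[\Pi]$.

**Lemma 18.** *There are a family $\mathcal T$ of majority sets and a set of exceptional pieces, both of size bounded in terms of $|S|$, such that every other heavy piece has at most one unsaturated attachment that is not regular. It has none if $H=S_{1,1,3}+P_6$ or if $G$ is $S_{1,1,6}$-free.*

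*Proof.* A heavy piece has attachments of both colours, because the colour classes are connected. It also contains an open edge. So no attachment is complete to it, and each attachment starts an induced $3$-path into it.

Call $s\in S$ *popular* if it is adjacent to attachments of its own colour in at least ten heavy pieces. Declare a heavy piece exceptional if one of its attachments has no popular neighbour of its own colour. At most $|S|$ attachments have no neighbour of their own colour in $S$, so this affects at most $10|S|$ pieces. Call the other heavy pieces *ordinary*.

Let $x$ be an unsaturated red attachment of an ordinary piece $\Pi$. A *tail* of $x$ begins with an induced path through $\Pi$ from $x$ to a blue attachment $y$. It then passes to a blue attachment $y'$ of another heavy piece, where $y$ and $y'$ have a common popular blue neighbour. It uses the edge $yy'$ if there is one, and that neighbour otherwise. It ends with two vertices of the piece of $y'$. A tail is an induced path with at least six vertices, and its second piece can be chosen to avoid any five given pieces.

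Call $x$ *strong* if its path through $\Pi$ can be chosen with at least two inner vertices. Its tails then have at least seven vertices. If $H=S_{1,1,3}+P_6$ or $G$ is $S_{1,1,6}$-free, we call every unsaturated attachment strong.

**Claim 18.1.** *An ordinary piece has at most one unsaturated attachment that is not strong.*

*Proof.* Let $x$ be such an attachment of $\Pi$, say red. Every blue attachment $y$ has a common neighbour $c_y\in\Pi$ with $x$. As $x$ is unsaturated, $c_y$ is open, or decided and red. Since $N(y)\cap\Pi$ is a clique, in both cases it equals $\{c_y\}$.

If all $c_y$ were decided, then $\Pi$ would have no blue vertex, and no cell in $\Pi$ would have a blue contact. So some $c=c_y$ is open. Then $c$ is the only neighbour of $x$ in $\Pi$, and hence $y$ is the only blue attachment. No other red attachment is adjacent to $c$, so all other unsaturated red attachments are strong.

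If $y$ were not strong either, then by symmetry $x$ would be the only red attachment. Then $c$ would separate $\Pi\setminus\{c\}$ from $N[S]$, and $\Pi$ would be a trivial cell. ◁

**Claim 18.2.** *Let $x$ and $x'$ be adjacent strong attachments of different ordinary pieces $\Pi$ and $\Pi'$. Then they have the same unsaturated neighbours outside $N[\Pi]\cup N[\Pi']$.*

*Proof.* Say both are red. Suppose that such a vertex $t$ is adjacent to $x'$ but not to $x$. Then $t\in N[S]$, and $t$ is red. Take $x'$ as centre, and take $t$ and a neighbour of $x'$ in $\Pi'$ as leaves.

If $H=S_{1,1,3}+P_6$, use a $3$-path from $x$ into $\Pi$ as the leg. This contradicts Lemma 17(3). Otherwise use a tail of $x$ that avoids $\Pi'$ and any piece to which $t$ is attached. The unsaturated vertices $x'$ and $t$ have no blue neighbour in $N[S]$, so the resulting tree is induced. It contains $S_{1,1,7}$, or $S_{1,1,6}$ in the case where that graph is excluded. ◁

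**Claim 18.3.** *No four pairwise non-adjacent strong attachments of different ordinary pieces have a common neighbour in $S$.*

*Proof.* Such vertices have the same colour, say red. By Lemma 17(2), three of them, $x_1,x_2,x_3$, lie in $X$. Choose a leg starting at $x_3$ as in the previous claim, avoiding the pieces of $x_1$ and $x_2$. Some $e^j$ is adjacent to $x_1,x_2,x_3$ and to no blue vertex of this leg. With centre $e^j$ and leaves $x_1,x_2$, we get the same contradiction. ◁

Choose a maximal set of pairwise non-adjacent strong attachments of different ordinary pieces. By Claim 18.3 it has at most $3|S|$ elements. Declare their pieces exceptional, and repeat this twice with the remaining pieces.

Let $x$ be a strong attachment of a piece $\Pi$ that still remains. By maximality, it has neighbours $x_1,x_2,x_3$, one in each chosen set. Let $\Pi_1,\Pi_2,\Pi_3$ be their pieces. An unsaturated vertex outside $N[\Pi]$ lies in at most one set $N[\Pi_j]$. By Claim 18.2, it is adjacent to $x$ exactly when it lies in the majority set of $x_1,x_2,x_3$. Let $\mathcal T$ consist of these majority sets, and apply Claim 18.1. ∎

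**Lemma 19.** *If the prism has bounded size, then the task $V(G)$ can be solved in polynomial time. The oracle is needed only if $H=S_{1,1,7}$ and $G$ has an induced $S_{1,1,6}$.*

*Proof.* Guess a bounded set $S$ as above, and apply Lemma 18. For each exceptional piece, add the last vertex of its lead to $S$. The guess stays connected. As the sets $N[\Pi]$ are disjoint, all other pieces and the status of their vertices and attachments are unchanged, and regular attachments stay regular. Repeat this for the pieces that arise inside the exceptional ones, collecting the majority sets. By Lemma 16, no exceptional piece is left after boundedly many rounds.

For each heavy piece, form a part from its unsaturated vertices and its regular attachments. The remaining unsaturated attachment, if there is one, is the terminal. Conditions (a)–(c) follow from Lemma 18 and the disjointness of the sets $N[\Pi]$. The split is determined by boundedly many vertices, so we can try all candidates.

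For the subtask of a piece $\Pi$, add the last vertex of its lead to $S$, and proceed in the same way with the pieces inside $\Pi$. All newly decided vertices lie in $\Pi$, so newly decided bichromatic edges lie inside the subtask. Lemma 16 bounds the depth of the recursion. Hence the guesses and the label sets stay bounded, and Lemma 15 completes the proof. ∎

### 4.5 Graphs with a Book

Now suppose that $G$ has a book. Let $\Sigma$ be the set of spines of all books. These edges are bichromatic, so they form a matching.

**Lemma 20.**

1. *No induced $8$-path starts at an end of a spine.*
2. *$|\Sigma|\le4$.*
3. *If $H\in\{S_{1,1,3}+P_6,S_{1,1,7}\}$, then $G$ has no prism.*

*Proof.* For part 1, add $3$-vertex arms in three generic pages at the first vertex of the path. We obtain an induced subdivided star whose branches have $3$, $3$, $3$ and $7$ vertices. This tree contains each of the four graphs $H$.

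For part 2, suppose there are five spines. By symmetry, three of them, $u_1v_1$, $u_2v_2$ and $u_3v_3$, have long blue ends. The vertices $v_i$ are pairwise adjacent. Otherwise $u_i$, a shortest blue path from $v_i$ to $v_j$, and a $4$-path in a generic page at $v_j$ would contradict part 1. Let $u_1,u_2$ be a pair of the $u_i$ at minimum distance in the red class. A shortest red path between them avoids $u_3$. Continue it with $v_2$, $v_3$ and a $4$-path in a generic page at $v_3$. This again contradicts part 1.

For part 3, suppose there is a prism, and let $uv$ be a spine. By Lemma 17(2), all but at most one of the neighbours of $u$ in the pages lie in $X$. By Lemma 17(1) and averaging, at least two vertices of the red clique of the prism each touch more than half of the pages. One of them is neither $u$ nor $v$, a contradiction. ∎

We guess $V(\Sigma)$. Let $U$ and $W$ be the sets of red and blue vertices of $N(V(\Sigma))$, respectively. Lemma 20(1) gives the following.

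> **(B)** No induced $7$-path of $G-V(\Sigma)$ has its first vertex as its only vertex in $W$. The same holds for $U$.

The spines belong to the matching, and $U\cup W$ is decided. So it suffices to solve the unlabelled task $V(K)$ separately for each component $K$ of $G-V(\Sigma)$. We start with claw-free components, for which we use the triangle structure as in [1, 2].

**Lemma 21.** *If $K$ is claw-free, then the task $V(K)$ can be solved in polynomial time.*

*Proof.* A *block* is a component of the spanning subgraph formed by the edges that lie in triangles of $K$. It is *big* if it has more than one vertex. Blocks are monochromatic, and each is entirely open or entirely decided. A *link* is an edge between different blocks. Since $K$ is claw-free, a one-vertex block has at most two links. A vertex of a big block has at most one link, and if it has one, then its neighbours in the block form a clique.

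Call a set $J$ of links *balanced* if the number of its links at each block $Q$ has the parity of $|Q|$. The links of a perfect matching are balanced. Conversely, a balanced set is a matching, and deleting its ends leaves each block connected or empty. So it extends to a perfect matching by Theorem 4.

Suppose the colours of all big blocks are known. Then we need a balanced set that contains every link already known to be bichromatic. This is a linear system over $\mathrm{GF}(2)$. Each solution extends to a colouring: the remaining open vertices form paths, and along such a path every second link is in $J$, so the colour can change there if needed. It remains to deal with the open big blocks.

A *cluster* is a component of the decided vertices of one colour in $K$. Every cluster meets $U$ or $W$. A path is *straight* if it meets each block in at most one subpath, and this subpath is induced. An inner vertex of a straight path has no link outside the path. So the only possible chord joins the two ends.

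**Claim 21.1.** *Suppose a straight path with at least seven vertices starts at a decided vertex $y$ and has no other decided vertex of that colour. Then it has exactly seven vertices, and its ends are adjacent.*

*Proof.* Say $y$ is blue. Extend the path backwards inside the cluster of $y$, keeping it straight, until it first meets $W$. If the result has at least eight vertices, or has no chord, then its first seven vertices violate (B). ◁

**Claim 21.2.** *For each cell, we can list at most four colourings of its big blocks, one of which is true.*

*Proof.* Call a big block of the cell *near* if it is joined to a decided vertex by a path through one-vertex blocks. If only one block is near, then all big blocks of the cell have its colour, because the colour classes are connected.

Suppose two blocks are near and there is a third big block. Regard two big blocks as adjacent if a path through one-vertex blocks of the cell joins them. In this connected graph, one of the two near blocks starts a $3$-path. We obtain a straight path from a decided vertex $y$ that uses at least two vertices in each of three big blocks. Its last vertex can be chosen in two ways within a triangle, and $y$ is adjacent to at most one of them. This contradicts Claim 21.1. So in this case there are only two big blocks. ◁

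Form the bipartite incidence graph of the cells and clusters. Let $F$ be a cell with a big block. Call a component of the incidence graph minus $F$ *local* if none of its cells has a big block. Let $F^+$ be the union of $F$ and its local components. For different cells $F$, these sets are disjoint, and no cluster adjacent to $F$ belongs to the set of another cell.

**Claim 21.3.** *At most one red cluster outside $F^+$ is adjacent to $F$.*

*Proof.* Suppose there are two, $R_1$ and $R_2$. Each $R_j$ has a link to an open vertex $z_j\notin F$. Take a straight path that starts at a blue contact $y$ of the cell of $z_1$, runs through that cell to $z_1$, then through $R_1$ and $F$, and ends at a contact of $F$ in $R_2$. It has at least two vertices in $F$. Its ends are non-adjacent, since they are contacts of different colours.

By Claim 21.1 the path has at most six vertices, so $y$ is adjacent to $z_1$. Thus $z_1$ has two links and forms a cell on its own. By symmetry, so does $z_2$. Now extend the path through $R_2$ to $z_2$. By Claim 21.1, $y$ is adjacent to $z_2$. So $z_1$ and $z_2$ are the only neighbours of $y$ in $K$.

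This holds for every choice of $z_1$ and $z_2$, so both are unique. Hence $R_1,z_1,y,z_2,R_2$ form a local component, a contradiction. ◁

Links inside a cluster are unconstrained and connect its blocks. So the equations of a cluster can be replaced by their sum. By Claim 21.3, the unknowns of $F^+$ then occur in the other equations only through two bits: the parities of the links chosen from $F$ to one red cluster and to one blue cluster. Adding all equations of $F^+$ fixes the sum of these bits, so at most two pairs of values are possible.

We test each pair against the colourings of Claim 21.2 by solving linear systems on $F^+$. The successful pairs form a set with at most two elements, which can be described by linear equations. Replace every $F^+$ by these equations, and solve the resulting system. ∎

From now on, $K$ contains a claw $A$. Let $S_0\subseteq V(K)$ be a connected part of the guess that contains $A$. A *fragment* is a connected set of unsaturated vertices of $K-N[S_0]$ that has at most two unsaturated neighbours, all of them decided. These neighbours are its *terminals*.

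Distinct maximal fragments are disjoint and anticomplete. Indeed, consider two fragments that intersect or are adjacent. If one of them contains no terminal of the other, then it is contained in the other. If each contains a terminal of the other, then their union is a fragment.

**Lemma 22.** *The guess can be enlarged inside $K$, by a number of vertices bounded in terms of $|S_0|$, so that every non-trivial cell of $K$ lies in a fragment.*

*Proof.* Let $F$ be a non-trivial cell that lies in no fragment. By Menger's theorem, $K$ has three paths of unsaturated vertices from $F$ to $N[S_0]$ that share no decided vertex. Shorten them to induced paths $Q_1,Q_2,Q_3$ such that $Q_j$ starts at a contact $t_j$ of $F$, has no other vertex in $N[F]$, and meets $N[S_0]$ only in its last vertex. Their lengths are bounded by (A).

Choose $q\in F$ with a contact whose colour differs from that of $t_1$. By Lemma 11(1), shortest paths through $F$ from $q$ to $t_1,t_2,t_3$ yield a bounded seed adjacent to all three. Form a set $L$ from $S_0$, this seed, the paths $Q_j$, and shortest monochromatic paths in $K$ from a red contact of the seed to $U$ and from a blue contact to $W$. Add the contacts of all open vertices of $L$. Then $L$ is connected, and its size is bounded in terms of $|S_0|$.

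Add $L$ to the guess and repeat. If this does not stop in time, Lemma 12 gives a sunflower in $K$, in which we also make the adjacencies to $V(\Sigma)$ uniform. We derive a contradiction. "Private" and "exposed" refer to this sunflower, and "contact" means contact of $F_0$ unless stated otherwise.

Adding $V(\Sigma)$ to the core gives a sunflower in $G$ with gates of both colours. By Lemmas 13 and 20(3), it yields a book, whose spine lies in $\Sigma$. The two gates of this book have no hub in $K$. So there are private vertices $u_0\in U$ and $w_0\in W$, each joined to $F_0$ by a path through private vertices outside $U\cup W$.

Let $e_j$ be the first non-private vertex of $Q_j$. It is exposed and unsaturated. From now on, $Q_j$ denotes only the subpath from $e_j$ to $t_j$.

For a red exposed vertex $e$, a *clean* path is an induced path from $e$ whose other vertices are private and outside $W$. An *exit* is an induced path from $e$ to a private vertex of $W$ that is clean apart from its last vertex. For blue $e$, use $U$ instead of $W$. If $e$ is unsaturated, then each exit has at least three vertices. If a clean path from $e$ ends in $F_0$, then $e$ has an exit to $w_0$. In particular, each $e_j$ has an exit.

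Suppose first that $H=P_{10}$, and say $e_1$ is red. If $Q_1$ meets $W$, then it extends into $F_0$ to an arm with at least five vertices. Two joined copies contain an induced $P_{10}$. Otherwise $e_1$ starts a clean $3$-path. Join it to an exit in another petal, and continue through a blue spine vertex into a generic page. This again gives an induced $P_{10}$. So we may assume that $H\ne P_{10}$.

**Claim 22.1.** *If $H\ne S_{1,1,7}$, then there is no clean $3$-path. If $H=S_{1,1,7}$ and $e$ is an unsaturated exposed vertex with an exit, then its exits have exactly three vertices, its clean paths have at most three, and its private neighbours form a clique.*

*Proof.* Say $e$ is red. Two joined copies of a clean $3$-path contain an induced $P_6$ that avoids $W$. This $P_6$ is anticomplete to a blue spine vertex with three generic arms, and the latter graph contains both $P_6$ and $S_{1,1,3}$. This proves the first statement.

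Let $H=S_{1,1,7}$. Join an exit to a clean path in another petal. By (B), they have at most six vertices together. An exit without its last vertex is clean, so both length bounds follow. If $e^1$ had two non-adjacent private neighbours, we could use them as leaves. The leg would follow the join to $e^2$, an exit, a spine vertex and a generic arm. It would have at least $3+1+3$ vertices. ◁

**Claim 22.2.** *No clean path from an unsaturated exposed vertex ends in $F_0$. In particular, all contacts are private.*

*Proof.* Suppose there is such a path from $e$, say red. Stop it at its first vertex $c$ in $F_0$, and add a neighbour of $c$ in $F_0$. By Claim 22.1, $H=S_{1,1,7}$ and $e$ is a contact. The same claim and R1 show that $c$ is the only private neighbour of $e$. It follows that $c$ dominates $F_0$ and is adjacent to $w_0$.

Let $w\in F_0\setminus\{c\}$ have a contact $t$. By R1, $t\notin\{e,w_0\}$. If $t$ were private, then $ecwt$ would be a clean path or an exit with four vertices. So every contact $t$ of $w$ is exposed, and the previous paragraph applies to $t$ and $w$. If $t$ is red, then $c,w,w_0$ form a triangle, contrary to R1. If $t$ is blue, then $u_0$ is a private contact of $w$, again a contradiction. ◁

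By the two claims, each $Q_j$ begins with an exit $e_jz_jp_j$. The vertices $e_j$ and $p_j$ are decided, unsaturated and of different colours. So $z_j$ is open, and these two are its only decided neighbours. Also, $z_j$ is anticomplete to $F$. We call the three distinct vertices $p_j$ *ports*. Each $Q_j$ extends into $F_0$ to an arm with at least five vertices.

**Claim 22.3.** *No arm at $e_j$ has seven vertices.*

*Proof.* The private vertices of petal $1$ are anticomplete to $L_2$. If $H=2P_6$, the last six vertices of two copies of such an arm induce $H$.

If $H=S_{1,1,3}+P_6$, it suffices to find an induced $S_{1,1,3}$ in $L_2$. By Claim 22.1, no exposed vertex is a contact or is adjacent to one. So $F_0$ is at distance at least $4$ from $A$ in $G[L_2]$, and Lemma 6 applies.

Let $H=S_{1,1,7}$. Drop the index $j$, let $e$ be red, and let $v$ be a spine vertex adjacent to $p$.

First, $F_0$ has no double vertex. Otherwise this vertex, its contacts and a neighbour in $F_0$ form a private claw. By Claim 22.2, and as $e$ is unsaturated, $e$ is anticomplete to this claw. The vertex $z$ has at most one neighbour in it. Follow $Q$ from the claw to $z^1$ and $e^1$, and join $e^1$ to a $5$-vertex arm at $e^2$. Lemma 6 gives an induced $S_{1,1,7}$.

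Next, there is a private induced $4$-path whose first vertex is its only neighbour of $v$. If $t$ is adjacent to $v$, take the start of a shortest path through $F_0$ from $t$ to a red contact. Otherwise start at the last neighbour of $v$ on $Q$, follow $Q$ to $t$, and continue with two vertices of $F_0$.

Now suppose that $e^1$ has a $7$-vertex arm. Consider the union of this arm, a hub of $e$ and $L_2$. In it, take a shortest path from the far end of the arm to $A$. This path contains the whole arm. By Lemma 6, $e^1$ must be adjacent to two leaves of $A$, which are then red hubs of $e$. Use these as leaves and $e^1$ as centre. The leg $z^1,p^1,v$, followed by the above $4$-path in petal $2$, completes an induced $S_{1,1,7}$. ◁

Claim 22.3 shows that $p_j$ is equal or adjacent to $t_j$. In particular, they have the same colour. Let $D$ consist of $F_0$, its contacts and the ports. All vertices of $D$ are private, and its decided vertices are unsaturated. The only neighbour of $z_j$ in $D$ is $p_j$.

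The vertex $e_j$ is anticomplete to $D$. Indeed, it is unsaturated, and a neighbour in $F_0$ or a decided neighbour of its own colour in $D$ would contradict Claim 22.2. For $l\ne j$, it is not adjacent to $z_l$. Finally, $z_j$ and $z_l$ are non-adjacent, since otherwise $e_jz_jz_lp_l$ would contradict Claim 22.1. So Claim 22.3 implies the following.

- **(α)** No induced $5$-path in $D$ starts at a port.
- **(β)** Every induced path in $D$ between two ports has at most three vertices.

We show that these conditions cannot both hold.

*Case 1: some $p_j\ne t_j$.* Say $p_1\ne t_1$, and $t_1$ is blue. Then $p_1$ is anticomplete to $F_0$. By (α), every red contact has a common neighbour with $t_1$ in $F_0$. Let $c$ be one for the red contact $x$. An induced path $cww'$ in $F_0$ would, by R1 and R2, give the induced path $p_1t_1cww'$. So $c$ dominates $F_0$. By R1, it is then the only neighbour in $F_0$ of $t_1$ and of $x$. Hence $x$ is the only red contact.

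If $x=t_j$ for some $j$, then $p_1t_1cx$, extended to $p_j$ if necessary, violates (β). So $t_2$ and $t_3$ are blue. They have no common neighbour with $x$ in $F_0$, so by the argument above they are ports. By (β) they are adjacent. If $a$ is a neighbour of $t_2$ in $F_0$, then $t_3t_2acx$ violates (α).

In the remaining cases every $t_j$ is a port. We may assume that $t_1$ and $t_2$ are blue. By (β), ports of the same colour are adjacent.

*Case 2: $t_3$ is blue.* Let $x$ be a red contact. Take a shortest path through $F_0$ from $\{t_1,t_2,t_3\}$ to $x$, say from $t_1$. It stays induced when $t_2$ is put in front. So by (α) it has the form $t_1cx$. Next take a shortest path through $F_0$ from $\{t_2,t_3\}$ to $c$, say $t_2r_1\dots r_m$ with $r_m=c$. Here $m\ge2$. If $m\ge3$, then $t_3t_2r_1r_2r_3$ violates (α). If $m=2$, then $t_3t_2r_1cx$ does.

*Case 3: $t_3$ is red.* By (β), $t_3$ has a common neighbour $c\in F_0$ with $t_1$, and another one with $t_2$. These two vertices are non-adjacent by R1. So $F_0$ has an induced path $cww'$. By R1 and R2, neither $w$ nor $w'$ is adjacent to $t_1$ or $t_3$. If $t_2$ is adjacent to $w$ or $w'$, we obtain a path from $t_3$ to $t_2$ that violates (β). Otherwise $t_2t_1cww'$ violates (α). ∎

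**Lemma 23.** *If $K$ contains a claw, then the task $V(K)$ can be solved in polynomial time.*

*Proof.* Start with $S_0=A$, and guess the set given by Lemma 22. The maximal fragments, with their terminals, are the parts of a split without outer vertices. They can be found by trying all sets of at most two terminals.

For the subtask of a fragment $\Phi$, enlarge $S_0$ and the guess by the terminals of $\Phi$, the last vertex of a lead for $\Phi$ in $K$, and shortest paths in $K$ that keep $S_0$ connected. These paths are bounded by (A). Apply Lemma 22 again. Every new fragment that meets $\Phi$ lies inside $\Phi$ and is anticomplete to the old terminals. A vertex of $\Phi$ that becomes saturated has its partner in the subtask. So the maximal fragments inside $\Phi$ again give a split without outer vertices.

Lemma 16 bounds the depth of the recursion. No split is mixed, so Lemma 15 applies without the oracle. ∎

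### 4.6 Proofs of the Main Theorems

*Proof of Theorem 10.* For an $S_{1,1,6}$-free input we take $H=S_{1,1,7}$. We run one procedure for each outcome of Corollary 14:

1. Try all bounded guesses that leave only trivial cells, and apply Lemma 15 to the split without parts.
2. Apply the algorithm of Lemma 19.
3. Guess $V(\Sigma)$, and apply Lemma 21 or Lemma 23 to each component of $G-V(\Sigma)$.

A branch is abandoned if a decomposition it relies on does not exist. By Corollary 14, one of the procedures accepts each yes-instance. Acceptance always certifies a perfect-extendable colouring. Mixed splits have to be tried only for $S_{1,1,7}$-free graphs that contain an induced $S_{1,1,6}$.

Finally, replace the oracle by sufficiently many runs of the algorithm of Theorem 5. An error can only lose a profile, so the problem is in RP. ∎

*Proof of Theorem 2.* An algorithm for $H'$-free graphs yields one for $(H'+P_2)$-free graphs, as in [18]. Indeed, if the input has an induced $H'$, then we guess its vertices and a bichromatic edge. Every cell is then a single vertex, and Lemma 15 applies. So the first two items follow from Theorem 10.

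Now suppose that $H$ contains none of the graphs for which Theorems 1, 7, 8 and 9 give NP-completeness. By Theorem 1, every component of $H$ is a path or a graph $S_{h,i,j}$. By Theorem 7, each component of the second kind is some $S_{1,1,t}$. As $H$ is $3P_3$-free, at most two components have more than two vertices.

If there is one such component, it is an induced subgraph of $P_{10}$ or of $S_{1,1,7}$, because $H$ is $(P_{11},S_{1,1,8})$-free. If there are two, each is an induced subgraph of $P_6$ or of $S_{1,1,3}$, because $H$ is $(P_7+P_3,\ S_{1,1,4}+P_3)$-free. By Theorem 9, one of the two is a path. So $H$ is covered by one of the first two items. ∎

## 5 Conclusions

We have classified DPM on $H$-free graphs for every $H$. Three questions remain.

First, is there a deterministic polynomial-time algorithm for $S_{1,1,7}$-free graphs? Randomness enters only through the single irregular attachment allowed by Lemma 18. It would be equally interesting to reduce some form of Exact Matching to this case.

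Second, the exponents of our algorithms come from Ramsey's theorem and are very large. Can DPM be solved for $P_{10}$-free graphs with a small exponent?

Third, the structural results in Section 4.2 use only that the cut is a matching and that both of its sides are connected. A minimum matching cut has these properties too. Can prisms and books therefore be used to complete the classification of Minimum Matching Cut begun in [15]? For Perfect Matching Cut the two sides may be disconnected, so other configurations will have to be considered.
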